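\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16cm,22cm},top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tn}{\tilde n}
\newcommand{\tw}{\tilde w}
\newcommand{\tp}{\tilde p}

\begin{document}

\begin{center}
{\LARGE Permanent fission of a strain solitary wave\\[0.3em] in a delaminated elastic bar}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A strain solitary wave entering the delaminated part of a layered bar splits into several waves, and this splitting is a signature of the defect. The evidence for it comes from formal reductions to Korteweg--de Vries (KdV) equations, computations over finite times, and experiments. Does the non-integrable Boussinesq model really produce these waves, and do they last?

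We prove that the incident, reflected and transmitted KdV waves approximate the solution of the interface problem with error $O(\ep)$ for times $O(1/\ep)$. We then prove that fission is permanent. Ahead of a slightly supersonic front, the solution converges exponentially, as $t\to\infty$ at fixed small $\ep$, to a train of exact solitary waves whose parameters are close to those given by inverse scattering. The radiation need not be small: it suffices that the slowest wave of the train carries more than $2/\sqrt3$ times the energy left outside the train. This covers every soliton in the four fission configurations displayed by Khusnutdinova and Tranter. The result for all time holds for any uniformly increasing continuation of the quadratic stress--strain law with bounded derivatives, and for the quadratic law itself as long as the strain stays in a compact part of its hyperbolic range.
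\end{abstract}

\section{Introduction}
Solitons were first identified by watching a smooth wave break up into a train of pulses \cite{ZK}, and the Inverse Scattering Transform (IST) soon explained this break-up for the KdV equation \cite{GGKM}. The same mechanism splits a soliton that meets an abrupt change of the medium \cite{TZ,Johnson}. Khusnutdinova and Samsonov predicted such fission for longitudinal strain waves in a delaminated bar \cite{KS}, and it was later observed \cite{Dreiden}.

Khusnutdinova and Tranter \cite{KT} turned the matched expansions of \cite{KS} into a semi-analytical numerical method and compared it with direct simulations of two regularised Boussinesq equations joined at an interface. At $\ep=0.01$ and $t=1000$ they found the predicted numbers and heights of solitons. The method has since been extended to bars with many sections \cite{Tranter} and used to estimate the length of a delamination \cite{Tamber}. The expansions in these papers are formal, and they concern times of order $1/\ep$, whereas the IST describes the limit $\ep t\to\infty$.

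Two groups of rigorous results are relevant. The KdV approximation of Boussinesq equations with constant coefficients was justified by Schneider \cite{Schneider}. For the good Boussinesq equation it is now known at optimal regularity \cite{HG} and for logarithmically longer times \cite{HJ}. A different Boussinesq transmission problem was solved on the long time scale in \cite{BLM}. None of these approximation results reaches $t=\infty$. Asymptotic stability, on the other hand, is known for KdV solitons \cite{PW} and their trains \cite{MMT}, and for small solitary waves of Fermi--Pasta--Ulam lattices \cite{FP} and their trains \cite{Miz}. Linear stability for Boussinesq equations was proved in \cite{PW97}. These theorems start from small perturbations of the waves. After scattering, however, the radiation is in general of the same order in $\ep$ as the solitons.

Our aim is to follow the scattered wave from the interface to $t=\infty$. We use the linear theory of \cite{PW} and, as in \cite{PW97,FP,Miz}, transfer it from the KdV equation to a nearby model. The main new ingredient is a weighted energy inequality, related to Kato's smoothing identity \cite{Kato} and the monotonicity formulae of \cite{MMT}. It is uniform in $\ep$, tolerates the interface, and allows radiation up to an explicit energy. To our knowledge, neither an error estimate nor a proof of fission was previously available for this problem.

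In Section \ref{sec:WNL} we formulate the problem, justify the weakly nonlinear solution (Theorem \ref{th:kdv}) and describe fission in the KdV equation. Section \ref{sec:W} contains two weighted estimates. In Section \ref{sec:Res} we prove the main result, Theorem \ref{th:main}, and apply it to the configurations of \cite{KT}. Section \ref{sec:Conc} discusses its limits.

\section{Weakly Nonlinear Solution}\label{sec:WNL}
In the model of \cite{KS,KT} the displacement satisfies
\begin{equation}\label{model}
u_{tt}=\partial_x\Big(c^2u_x-6\ep\alpha u_x^2+2\ep\frac{\beta}{c^2}u_{ttx}\Big),\qquad x>0,
\end{equation}
and the same equation with $c=\alpha=\beta=1$ for $x<0$. The displacement and the stress (the bracket) are continuous at $x=0$. We allow any $c,\alpha,\beta>0$.

Let $z=x$ for $x<0$ and $z=x/c$ for $x>0$. Put $n=-u_z$, $w=u_t$, and
\[
(m,A,B)=(1,1,1)\quad(z<0),\qquad (m,A,B)=(c,\alpha/c^3,\beta/c^4)\quad(z>0).
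\]
Writing the stress as $-mp$, we obtain
\begin{equation}\label{sys}
n_t+w_z=0,\qquad w_t+p_z=0,\qquad p=S(n)-2\ep Bw_{zt},\qquad w,\ mp\in H^1(\mathbb R),
\end{equation}
with $S(n)=n+6\ep An^2$. Derivatives in $z$ are taken on each half-line.

The quadratic law is a small-strain expansion, and it ceases to be increasing at $\ep An=-1/12$. To discuss all times we take
\begin{equation}\label{law}
S(n)=\frac{s(\ep An)}{\ep A},\qquad s(y)=y+6y^2\ \text{ for }|y|\le\eta,\qquad \inf s'>0,\quad \sup(|s'|+|s''|)<\infty,
\end{equation}
where $0<\eta<1/12$ and $s\in C^2(\mathbb R)$ is otherwise arbitrary. This is exactly the model \eqref{model} as long as $\ep A|n|\le\eta$.

The function $w_t$ is determined by $\int m(w_t g+2\ep Bw_{tz}g_z)=\int mS(n)g_z$ for all $g\in H^1$. By the Lax--Milgram lemma, \eqref{sys} is a globally Lipschitz ordinary differential equation for $(n,w)\in L^2\times H^1$. It has unique global $C^1$ solutions, which conserve
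\[
\En(n,w)=\int mh\,dz,\qquad h=\tfrac12w^2+\ep Bw_z^2+W(n),\qquad W(n)=\int_0^nS.
\]
The energy is comparable to $\|(n,w)\|_\ep^2=\int(n^2+w^2+\ep w_z^2)\,dz$. A further subscript restricts the range of integration, and $\|\cdot\|$ is the $L^2$ norm. The positive constants $C$ and $b$ may change from line to line, but never depend on $\ep$ or $t$. Throughout, $\ep$ is small.

We shall often use an elliptic estimate. Suppose that $w_t,mp\in H^1$, that $w_t+p_z=G_2$ and $p+2\ep Bw_{zt}=G_3$, and that $\psi>0$ satisfies $|\psi_z|\le2\psi$. Multiplying the second relation by $m\psi p/B$ gives
\[
\int\frac{m\psi}{B}p^2+2\ep\int(m\psi p)_z(p_z-G_2)=\int\frac{m\psi}{B}pG_3,
\]
where an unbounded weight is first truncated. Hence
\begin{equation}\label{ell}
\int\psi(p^2+\ep p_z^2)\le C\int\psi(G_3^2+\ep G_2^2).
\end{equation}
In particular, the flow preserves the finiteness of $\int e^{2az}h\,dz$ for $0\le a\le1$. We also use the Sobolev inequality
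\begin{equation}\label{sob}
\|g\|_\infty\le C\ep^{-1/4}\big(\|g\|+\ep^{1/2}\|g_z\|\big).
\end{equation}

For constant $A,B$ and $v>0$, system \eqref{sys} has the exact solitary wave
\begin{equation}\label{wave}
(n,w,p)=(1,V,V^2)\,\varphi_v(z-Vt),\qquad V=\sqrt{1+2\ep v},\qquad \varphi_v(y)=Q_v(y/V),
\end{equation}
where $Q_v(y)=\frac{v}{2A}\sech^2\big(\frac y2\sqrt{v/B}\big)$. Its energy is $\M(v)+O(\ep)$, where
\begin{equation}\label{M}
\M(v)=m\int Q_v^2=\tfrac23\,mB^{1/2}A^{-2}v^{3/2}.
\end{equation}
We write $\M_-$ and $\M_+$ for this function on $z<0$ and $z>0$. Fix $v,\ell>0$. \emph{The solution studied in this paper} is the one for which $(n,w)$, at time $t=-\ell/\ep$, is the wave \eqref{wave} with $A=B=1$.

\subsection{Justification of the KdV Equations}
Let $\xi=z-t$ and $\tau=\ep t$, and consider
\begin{equation}\label{kdv}
q_\tau+K_\xi=0,\qquad K=3Aq^2+Bq_{\xi\xi}.
\end{equation}
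The incident wave is $q_I=\frac v2\sech^2\big(\frac{\sqrt v}2(\xi-v\tau)\big)$. Let $q_R$ and $q_T$ solve \eqref{kdv} with the left and right constants respectively, and with
\begin{equation}\label{data}
q_R(\cdot,0)=\frac{c-1}{c+1}\,q_I(\cdot,0),\qquad q_T(\cdot,0)=\frac2{c+1}\,q_I(\cdot,0).
\end{equation}
The leading order solution of \cite{KS,KT}, written with slow time in place of slow distance, is
\[
(n^0,w^0)=\begin{cases}(1,1)\,q_I(z-t,\tau)+(1,-1)\,q_R(-z-t,\tau),&z<0,\\ (1,1)\,q_T(z-t,\tau),&z>0.\end{cases}
\]

\begin{theorem}\label{th:kdv}
For all $\tau\ge-\ell$,
\begin{equation}\label{err}
\|(n,w)-(n^0,w^0)\|_\ep\le C\ep e^{C\tau},\qquad \ep\|n\|_\infty\le C\ep^{1/4}e^{C\tau}.
\end{equation}
In particular, the solution satisfies the purely quadratic problem at least until $t=b\,\ep^{-1}|\log\ep|$.
\end{theorem}

\begin{proof}
Schwartz solutions of \eqref{kdv} have all Sobolev norms bounded in time, by the conservation laws. By the standard weighted energy estimates \cite{Kato}, each Schwartz seminorm is $O(e^{C|\tau|})$.

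To a right-moving wave $q(z-t,\ep t)$ we associate the triple $(q,\,q+\ep K,\,q+2\ep K)$. It satisfies the first equation of \eqref{sys} exactly and the other two up to $O(\ep^2)$. For $q_R$ we use the mirror image under $z\to-z$, $w\to-w$. On $z<0$ we add the incident and reflected triples, which creates the further residual $-12\ep q_Iq_R$. On $z>0$ we take the transmitted triple.

At $z=0$ all three profiles are evaluated at $(-t,\ep t)$. By \eqref{data}, $q_I-q_R=q_T$ and $q_I+q_R=cq_T$ at $(-t,0)$. The jumps of $w$ and $mp$, and their time derivatives, are therefore $O(\ep(1+t^2)^{-1}e^{C|\tau|})$. The same bound holds in $L^2$ for $\ep q_Iq_R$ and its time derivative. We remove the jumps by subtracting multiples of a fixed cut-off function on $z>0$. This gives a triple $(n^a,w^a,p^a)$ with $n^a=n^0$ and $w^a,mp^a\in H^1$. Its residuals
\[
g_1=n^a_t+w^a_z,\qquad g_2=w^a_t+p^a_z,\qquad g_3=p^a-S(n^a)+2\ep Bw^a_{zt}
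\]
satisfy
\[
g(t):=\|g_1\|+\|g_2\|+\|g_3\|+\|\partial_tg_3\|\le C\ep\Big(\ep+\frac1{1+t^2}\Big)e^{C|\tau|}.
\]

Let $(\tn,\tw,\tp)$ be the difference between the exact and approximate triples. We use a relative energy, as in \cite{Daf}:
\[
\mathcal H=\int m\Big(\tfrac12\tw^2+\ep B\tw_z^2+W(n)-W(n^a)-S(n^a)\tn-g_3\tn\Big).
\]
Since $\tw$ and $m\tp$ are continuous, integration by parts leaves no interface term, and
\[
\frac{d\mathcal H}{dt}=\int m\Big[\big(S(n)-S(n^a)-S'(n^a)\tn\big)n^a_t-\big(S(n)-S(n^a)-g_3\big)g_1-\tw g_2-\tn\,\partial_tg_3\Big].
\]
The first term in the integrand is $O(\ep\tn^2)$. For a large constant $C_0$, the quantity $Z^2=\mathcal H+C_0\|g_3\|^2$ is comparable to $\|(\tn,\tw)\|_\ep^2+\|g_3\|^2$, and $(Z^2)_t\le C\ep Z^2+CgZ$. Initially $Z=O(\ep)$, because the reflected and transmitted profiles are then centred at distance $\ell/\ep$ outside their half-lines. Gronwall's inequality proves the first estimate.

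By \eqref{ell} and \eqref{sob}, $\|\tp\|_\infty\le C\ep^{3/4}e^{C\tau}$. Also $\int_{-\ell/\ep}^t|p^a(z,t')|\,dt'\le Ce^{C\tau}$ uniformly in $z$. For almost every $z$ we have $2\ep Bn_{tt}+S(n)=p$. Thus $I=\ep Bn_t^2+W(n)$ satisfies $I_t=pn_t\le C\ep^{-1/2}|p|\sqrt I$, and
\[
|n|\le C\sqrt I\le C+C\ep^{-1/2}\int_{-\ell/\ep}^t|p|\,dt'\le C\ep^{-3/4}e^{C\tau}.\qedhere
\]
\end{proof}

\subsection{Fission}
From now on, $Q_v$ and $\varphi_v$ carry the constants of $z>0$. The function $U=-(A/B)q_T$ solves $U_T-6UU_\xi+U_{\xi\xi\xi}=0$ with $T=B\tau$. Its initial value is $-\nu(\nu+1)\frac v4\sech^2(\sqrt v\,\xi/2)$, where $\nu>0$ is defined by
\begin{equation}\label{nu}
\nu(\nu+1)=\frac{4\alpha c}{\beta(1+c)}.
\end{equation}
This potential has $N=\lceil\nu\rceil$ eigenvalues $-\kappa_j^2$, with $\kappa_j=k_j\sqrt v/2$ \cite{DJ}. The numbers $k_j$ and the soliton speeds are
\[
k_j=\nu-j+1,\qquad \bar v_j=Bvk_j^2,\qquad j=1,\dots,N.
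\]
We put $\bar v_{N+1}=0$ and $Q_j=Q_{\bar v_j}$. The emergence of these solitons is classical \cite{ES}. We need an exponential rate, so we include a proof.

\begin{lem}\label{lem:ist}
There are phases $\bar\xi_j$ such that, if $1\le J\le N$ and $\bar v_{J+1}<\theta<\bar v_J$, then
\[
\Big\|q_T(\xi,\tau)-\sum_{j\le J}Q_j(\xi-\bar v_j\tau-\bar\xi_j)\Big\|_{L^2(\xi>\theta\tau)}\le Ce^{-b\tau},\qquad\tau\ge0.
\]
\end{lem}

\begin{proof}
It suffices to consider large $\tau$. By the determinant form of the IST \cite{Dyson}, $U=-2\partial_\xi^2\log\det(1+\mathsf F_d+\mathsf F_c)$, where the two operators act on $L^2(0,\infty)$ with kernels
\[
\sum_jc_j^2e^{8\kappa_j^3T-\kappa_j(2\xi+y+y')}\qquad\text{and}\qquad\frac1{2\pi}\int r(\kappa)e^{8i\kappa^3T+i\kappa(2\xi+y+y')}d\kappa .
\]
Here the $c_j$ are the norming constants. The reflection coefficient $r$ is an explicit ratio of Gamma functions \cite{DJ}, analytic and exponentially decaying in a strip $0\le\operatorname{Im}\kappa\le\delta_0$. Take $8B\delta_0^2\le\theta$ and move the contour to $\operatorname{Im}\kappa=\delta_0$. This expresses $\mathsf F_c$ as an integral of rank one operators. For $\xi\ge\theta\tau$ its trace norm is thus at most $Ce^{8\delta_0^3T-2\delta_0\xi}\le Ce^{-\delta_0\xi}$.

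Since $\mathsf F_d\ge0$, the function $L=\log\det(1+(1+\mathsf F_d)^{-1}\mathsf F_c)$ is also $O(e^{-\delta_0\xi})$. Moreover $-2L_{\xi\xi}=U-U_d$, where $U_d=-2\partial_\xi^2\log\det(1+\mathsf F_d)$ is the $N$-soliton solution. Hence $\partial_\xi^4L$ is uniformly bounded, and interpolation on unit intervals gives $|U-U_d|\le Ce^{-\delta_0\xi/2}$. The explicit $N$-soliton formula \cite{WT} shows that $U_d$ differs from a sum of $N$ solitons by $O(e^{-b\tau})$ in $L^2$. Those with $j>J$ are exponentially small for $\xi>\theta\tau$.
\end{proof}

By \eqref{M} and \eqref{nu}, $\M_+(\bar v_j)=K_0k_j^3$, where $K_0=16c\,\M_-(v)/[(1+c)\nu(\nu+1)]^2$. The identity $4k^3=k^2(k+1)^2-k^2(k-1)^2$ then gives the leading order energy left outside the first $J$ solitons:
\begin{equation}\label{res}
\En_J:=\M_-(v)-\sum_{j\le J}\M_+(\bar v_j)=\frac{K_0}4\Big[k_J^2(k_J-1)^2+\frac{(c-1)^2}{4c}\nu^2(\nu+1)^2\Big].
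\end{equation}
Since $\En_N\ge0$, we have $\En_J\ge\M_+(\bar v_{J+1})$.

\section{Weighted Estimates}\label{sec:W}
Theorem \ref{th:kdv} loses its force when $\tau$ exceeds a multiple of $|\log\ep|$. Beyond that time we rely on two estimates with exponential weights.

\subsection{Energy Ahead of a Supersonic Front}
Consider the forced system
\begin{equation}\label{forced}
n_t+w_z=\ep f_1,\qquad w_t+p_z=\ep f_2,\qquad p=S(n)-2\ep Bw_{zt}+\ep f_3,
\end{equation}
with the same regularity as in \eqref{sys}. Let $0<a\le1$ and $\vartheta>0$. Let $\chi$ be smooth, with $0\le\chi\le1$, $|\chi'|\le a$, and $\chi=0$ on $[-1,1]$. Set
\[
\psi=\exp\Big\{2a\Big(\int_0^z\chi^2\,dz'-(1+\ep\vartheta)t\Big)\Big\},\qquad\Theta=m\chi^2\psi .
\]
The weight is flat near $z=0$, so the jump of $B$ will produce no boundary term. With $d=S(n)-p$ and the vector $F=(\Theta/3)^{1/2}(\sqrt2\,p,\,w)$, define
\begin{equation}\label{ED}
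E=\int m\psi h,\qquad Y=\int\Theta\big((w-p)^2+d^2\big),\qquad D=E+\int|F_z|^2+\frac Y\ep .
\end{equation}
We apply the next lemma only to solutions that are $C^1$ in time in the weighted energy space.

\begin{lem}\label{lem:en}
Let $\En_*,M>0$, and suppose that $\M(\vartheta)>\frac2{\sqrt3}\En_*$ on each half-line on which $\chi\not\equiv0$. If $a$ is small enough, and then $\ep$ is small enough, we have
\begin{equation}\label{mono}
\frac{dE}{d\tau}+bD\le C\int\psi|f|^2,\qquad \int|F|^2\le CD,\qquad\int\Theta(n-p)^2\le C\ep D,
\end{equation}
at every time when $\En(n,w)\le\En_*$ and $\|f\|\le M$.
\end{lem}

\begin{proof}
\emph{Two identities.} From \eqref{forced},
\begin{equation}\label{id1}
h_t+(pw)_z=\ep(Sf_1+wf_2+w_zf_3).
\end{equation}
Next multiply the third equation of \eqref{forced} by $\Theta p$, integrate by parts, and use $w_t=-p_z+\ep f_2$. With $\Gamma=\frac12S^2-W$ we have $W-\frac12p^2=\frac12d^2-\Gamma+pd$, and so
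\begin{equation}\label{id2}
\begin{split}
\int\Theta\big(W-\tfrac12p^2\big)={}&\int\Theta\big(\tfrac12d^2-\Gamma\big)+2\ep\int B\Big[\big((\Theta^{1/2}p)_z\big)^2-\big((\Theta^{1/2})_z\big)^2p^2\Big]\\
&-2\ep^2\int B(\Theta p)_zf_2-\ep\int\Theta pf_3 .
\end{split}
\end{equation}
Since $\psi_z=2a\chi^2\psi$, identity \eqref{id1} gives
\[
\frac1{2a}\frac{dE}{dt}=-\ep\vartheta E-\int m\psi(1-\chi^2)h-\int\Theta(h-pw)+\frac\ep{2a}\int m\psi(Sf_1+wf_2+w_zf_3).
\]
We insert $h\ge\ep Bw_z^2$, the relation $h-pw=\frac12(w-p)^2+\ep Bw_z^2+W-\frac12p^2$, and \eqref{id2}. The result is
\begin{equation}\label{basic}
\frac1{2a}\frac{dE}{d\tau}+\vartheta E+\int m\psi Bw_z^2+2\int B\big((\Theta^{1/2}p)_z\big)^2+\frac Y{2\ep}\le\frac1\ep\int\Theta\Gamma+\mathcal R,
\end{equation}
where
\[
\mathcal R=2\int B\big((\Theta^{1/2})_z\big)^2p^2+2\ep\int B(\Theta p)_zf_2+\int\Theta pf_3+\frac1{2a}\int m\psi(Sf_1+wf_2+w_zf_3).
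\]
Let $\lambda>0$ be small. From $|(\Theta^{1/2})_z|\le2a(m\psi)^{1/2}$, \eqref{ell} and Young's inequality,
\begin{equation}\label{R}
\begin{split}
\mathcal R&\le\lambda\int m\psi Bw_z^2+(\lambda+Ca^2)E+C_{\lambda,a}\int\psi|f|^2,\\
\int m\psi Bw_z^2&\ge(1-\lambda)\int B\big((\Theta^{1/2}w)_z\big)^2-C_\lambda a^2E.
\end{split}
\end{equation}
After absorption, the left side of \eqref{basic} therefore retains the term $3(1-2\lambda)\int B|F_z|^2$.

\emph{Pointwise bounds.} The energy does not bound $n$ pointwise, but \eqref{ell} and \eqref{sob} give $|p|+|w|\le C\ep^{-1/4}$. By \eqref{law}, $W\ge2s_0S^2$ for some $s_0\in(0,\frac14]$. We claim that
\begin{equation}\label{pw}
\begin{gathered}
\Gamma\le(\tfrac12-s_0)d^2+4(1+\lambda)\ep A|p|^3,\\
p^2\le2(1+\lambda)W+C_\lambda d^2,\qquad|n-p|\le C(|d|+\ep^{1/2}|n|).
\end{gathered}
\end{equation}
Where $|S|>\ep^{-1/2}$, we have $S=d\,(1+O(\ep^{1/4}))$ and $\Gamma\le(\frac12-2s_0)S^2$, and all three bounds follow. Where $|S|\le\ep^{-1/2}$ the law is quadratic. There $n$, $2W$ and $\Gamma$ equal $S$, $S^2$ and $4\ep AS^3$ respectively, up to factors $1+O(\ep^{1/2})$. We write $S=p+d$ and use Young's inequality and $\ep|d|^3\le C\ep^{1/2}d^2$. This proves \eqref{pw}.

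The last two bounds in \eqref{pw} give the last two assertions of \eqref{mono}, and more precisely
\begin{equation}\label{F}
\int|F|^2\le(1+\lambda)^2E+C_\lambda Y.
\end{equation}

\emph{The cubic term.} Let $\varrho=\frac12|p+w|$. Then $|p|^3\le\frac13\varrho(2p^2+w^2)+C(p^2+w^2)|w-p|$. Together with \eqref{pw} and $|p|+|w|\le C\ep^{-1/4}$, this yields
\begin{equation}\label{cubic}
\frac1\ep\int\Theta\Gamma\le\big(\tfrac12-s_0+C\ep^{1/4}\big)\frac Y\ep+4(1+\lambda)\int A\varrho|F|^2+C\ep^{1/4}\int|F|^2 .
\end{equation}
Identity \eqref{id2} remains valid with $\Theta$ replaced by $m\tilde\chi^2$, where $\tilde\chi$ is a fixed cut-off that vanishes near $0$ and equals $1$ for $|z|\ge1$. With \eqref{pw}, it gives $\int m\tilde\chi^2(W-\frac12p^2)\ge-C\ep^{3/4}$. Therefore
\[
\int_{|z|>1}m\varrho^2\le\frac12\int_{|z|>1}m(p^2+w^2)\le\En_*+C\ep^{3/4}.
\]
We now use Keller's sharp bound for the lowest eigenvalue of a Schr\"odinger operator \cite{Keller}:
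\[
\int\mathcal Ug^2\le\int g_z^2+\Big(\frac3{16}\int\mathcal U^2\Big)^{2/3}\int g^2,\qquad 0\le\mathcal U\in L^2(\mathbb R),\quad g\in H^1(\mathbb R).
\]
Apply it to both components of $F$, separately on $z>1$ and $z<-1$, with $\mathcal U=4(1+\lambda)A\varrho/[3(1-3\lambda)B]$ there and $\mathcal U=0$ elsewhere. On each half-line we get
\begin{equation}\label{kel}
4(1+\lambda)\int A\varrho|F|^2\le3(1-3\lambda)\int B|F_z|^2+(\Lambda+C\lambda+C\ep^{3/4})\int|F|^2,
\end{equation}
where $\Lambda=3B\big(A^2\En_*/(3mB^2)\big)^{2/3}$. By \eqref{M}, $\M(\Lambda)=\frac2{\sqrt3}\En_*$. Hence $\Lambda<\vartheta$ on each half-line where $\chi\not\equiv0$. Finally we insert \eqref{R} and \eqref{F}--\eqref{kel} into \eqref{basic}, and choose $\lambda$, $a$ and $\ep$ small, in that order.
\end{proof}

The factor $2/\sqrt3\approx1.155$ in this lemma cannot be replaced by a number below $1$. Indeed, in a uniform bar $E$ grows without bound for a solitary wave with $v>\vartheta$.

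\subsection{The Linearised KdV Equation}
Let $H^k_a=\{g:e^{ay}g\in H^k(\mathbb R)\}$, $L^2_a=H^0_a$ and $H=H^{-3}_a$. The linearisation of \eqref{kdv} about $Q_j$ is
\[
\mathcal A_j=\partial_y(\bar v_j-B\partial_y^2-6AQ_j).
\]
We use the following result of Pego and Weinstein \cite[Theorem 4.2]{PW}; for the range of rates see also \cite[Theorem 1.2]{Miz}. If $0<3Ba^2<\bar v_j$, then $\mathcal A_j$ generates a $C^0$ semigroup on $L^2_a$. Zero is an isolated eigenvalue, with generalised eigenspace spanned by $Q_j'$ and $\partial_vQ_j$. If $P_j$ denotes its spectral projection, then $e^{\tau\mathcal A_j}(1-P_j)$ has norm $O(e^{-\omega\tau})$ for every $\omega<a(\bar v_j-Ba^2)$.

\begin{lem}\label{lem:lin}
Suppose also that $Ba^2<\vartheta$, and let $\mathcal L_j=\mathcal A_j+a(\bar v_j-\vartheta)-a\bar v_jP_j$. Then $P_j$ is bounded on $H$, and $\|e^{\tau\mathcal L_j}\|_{H\to H}\le Ce^{-b\tau}$ for $\tau\ge0$.
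\end{lem}

\begin{proof}
In $L^2_a$, the semigroup decays on the kernel of $P_j$ at any rate below $a(\vartheta-Ba^2)$. On the range of $P_j$, where $\mathcal A_j$ is nilpotent, it decays at any rate below $a\vartheta$.

Let $L$ be a large number. After conjugation by $e^{ay}$, the constant coefficient part of $L-\mathcal A_j$ has a symbol of modulus at least $b(L+k^2+|k|^3)$ at wavenumber $k$. Its inverse maps $H$ onto $L^2_a$, and has norm $O(L^{-1/2})$ from $H^{-1}_a$ to $L^2_a$. The remaining part of $\mathcal A_j$ is bounded from $L^2_a$ to $H^{-1}_a$. Hence $L-\mathcal A_j$ is an isomorphism from $L^2_a$ onto $H$. It commutes with $\mathcal A_j$ and $P_j$, and so carries the bounds over to $H$.
\end{proof}

\section{Results}\label{sec:Res}
\begin{theorem}\label{th:main}
Let $1\le J\le N$ and $0<\theta<\bar v_J$, and suppose that
\begin{equation}\label{cond}
\M_+(\theta)>\frac2{\sqrt3}\,\En_J .
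\end{equation}
There are $\ep_0,b,C>0$ with the following property. For each $0<\ep\le\ep_0$ there are numbers $v_j^+,z_j^+$ $(1\le j\le J)$ with
\[
|v_j^+-\bar v_j|+|z_j^+-\bar\xi_j|\le C\ep^b
\]
such that, with $V_j^+=(1+2\ep v_j^+)^{1/2}$,
\begin{equation}\label{main}
\Big\|(n,w)-\sum_{j=1}^J(1,V_j^+)\,\varphi_{v_j^+}(z-V_j^+t-z_j^+)\Big\|_{\ep,\;z>(1+\ep\theta)t}\le Ce^{-b\ep t}\qquad\text{for all }t\ge0 .
\end{equation}
For the purely quadratic law, \eqref{main} holds as long as $\sup_z\ep A|n|\le\eta$, for any prescribed $\eta<1/12$.
\end{theorem}

The last sentence follows from the rest by uniqueness for \eqref{sys}--\eqref{law}. The proof occupies Sections \ref{sec:sep}--\ref{sec:close}. Lemma \ref{lem:en} bounds the remainder in terms of its size near the solitary waves. That size is controlled by Lemma \ref{lem:lin}, in a norm so weak that the difference between \eqref{sys} and the KdV equation is a small perturbation.

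\subsection{Separation of the Waves}\label{sec:sep}
Choose $0<\theta'<\vartheta<\theta$ and $\En_*>\En_J$ with $\M_+(\theta')>\frac2{\sqrt3}\En_*$. Then $\theta'>\bar v_{J+1}$, because $\En_J\ge\M_+(\bar v_{J+1})$. Let $\tau_0=c_0|\log\ep|$, with $c_0>0$ small. By Theorem \ref{th:kdv} and Lemma \ref{lem:ist}, there is $b_0>0$ such that
\begin{equation}\label{early}
\Big\|(n,w)-\sum_{j\le J}(1,1)Q_j(\xi-\bar v_j\tau-\bar\xi_j)\Big\|_{\ep,\;\xi>\theta'\tau}+\ep^{1/2}\le Ce^{-b_0\tau},\qquad0\le\tau\le\tau_0 .
\end{equation}
Here we used that the derivatives of the KdV profiles contribute $O(\ep^{1/2})$ to the norm.

We also need a bound far ahead of the waves. Apply Lemma \ref{lem:en} to the solution itself from $\tau=-\ell$, with $f=0$, a large speed $\vartheta_1>\bar v_1$, a small exponent $a_1$, and $\chi=1$ for $|z|\ge1+2/a_1$. The initial weighted energy is $O(1)$, so
\begin{equation}\label{ahead}
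\int_{z>0}e^{2a_1(\xi-\vartheta_1\tau)}h\,dz\le C,\qquad\tau\ge-\ell .
\end{equation}
We take $a_1$ smaller than half the decay rate of $Q_J$.

In the rest of the proof, $\psi$ has speed $\vartheta$ and a small exponent $a$, with $\chi=0$ for $z\le1$ and $\chi=1$ for $z\ge1+2/a$. We require $a(\vartheta_1+1)<\min(a_1,b_0)$, and that Lemmas \ref{lem:en} and \ref{lem:lin} apply.

Let $\chi_0$ be a smooth cut-off that vanishes for $z\le\frac12$ and equals $1$ for $z\ge1$. For parameters $v_j(\tau)$ and $z_j=t+\xi_j(\tau)$, put $V_j=(1+2\ep v_j)^{1/2}$, $\phi_j=\chi_0(z)\varphi_{v_j}(z-z_j)$ and $\Phi=\sum_{j\le J}\phi_j$. Write
\[
(n,w,p)=\sum_{j\le J}(1,V_j,V_j^2)\phi_j+(\tn,\tw,\tp),
\]
and let $E$ and $D$ be the quantities \eqref{ED} for $(\tn,\tw,\tp)$. We start from $v_j(\tau_0)=\bar v_j$ and $\xi_j(\tau_0)=\bar v_j\tau_0+\bar\xi_j$.

To estimate $E(\tau_0)$ we split the line into three parts.
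\begin{itemize}
\item For $\xi<\theta'\tau_0$ we have $\psi\le e^{-2a(\vartheta-\theta')\tau_0}$, and the energy is bounded.
\item For $\theta'\tau_0<\xi<(\vartheta_1+1)\tau_0$ we have $\psi\le e^{2a(\vartheta_1+1)\tau_0}$, and we use \eqref{early}.
\item For $\xi>(\vartheta_1+1)\tau_0$ we have $\psi\le e^{2a_1(\xi-\vartheta_1\tau_0)}e^{2(a(\vartheta_1+1)-a_1)\tau_0}$. We use \eqref{ahead}, which the subtracted waves also satisfy.
\end{itemize}
Thus
\begin{equation}\label{start}
E(\tau_0)\le Ce^{-b\tau_0}.
\end{equation}

\subsection{Motion of the Waves}
Let $R\ge1$, and let $\chi_R(y)=\chi_1(y/R)$, where the smooth cut-off $\chi_1$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Near the $j$th wave define
\[
\rho_j(y,\tau)=\tfrac12(\tn+\tw)(z_j+y,t),\qquad\gamma_j=\psi(z_j,t)^{1/2},\qquad\zeta_j=\gamma_j\chi_R\rho_j .
\]
For small $\ep$ the set $|y|\le2R$ lies where $\chi=\chi_0=1$, and there $\psi=\gamma_j^2e^{2ay}$. We determine the parameters by
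\begin{equation}\label{ode}
\frac{d\xi_j}{d\tau}=\frac{V_j-1}\ep+\mu_j,\qquad\frac{dv_j}{d\tau}=\sigma_j,\qquad\mu_jQ_j'-\sigma_j\partial_vQ_j=-a\bar v_jP_j(\chi_R\rho_j).
\end{equation}
The last relation defines $\mu_j$ and $\sigma_j$ by testing $\rho_j$ against fixed smooth functions of compact support. Hence \eqref{ode} is a locally Lipschitz system of ordinary differential equations. Moreover,
\begin{equation}\label{mod}
\gamma_j(|\mu_j|+|\sigma_j|)\le C\|\zeta_j\|_H\le CE^{1/2}.
\end{equation}

Let $\delta>0$ be small. Below, $C$ and $b$ do not depend on $R$ or $\delta$ unless a subscript says so. We work on the maximal interval $[\tau_0,\tau_1)$ on which
\begin{equation}\label{boot}
E<\delta^2,\qquad|v_j-\bar v_j|<\delta,\qquad\gamma_j>1\qquad(j\le J).
\end{equation}
On this interval $d\xi_j/d\tau=\bar v_j+O(\delta+\ep)$. For small $\delta$ and $\ep$ it follows that
\begin{equation}\label{sep}
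e^{b\tau}\le\gamma_j\le e^{a\bar v_1\tau},\qquad|z_i-z_j|\ge\tfrac12|\bar v_i-\bar v_j|\tau,\qquad\int\psi\phi_i^2\phi_j^2\le Ce^{-b\tau}\quad(i\ne j).
\end{equation}
The last bound uses $\psi\le\gamma_j^2e^{2a|z-z_j|}$. It requires $a$ to be small in terms of $B$ and the $\bar v_j$ only, and we now fix $a$.

Since \eqref{wave} is an exact solution, $(\tn,\tw,\tp)$ satisfies \eqref{forced} with
\begin{equation}\label{f}
\begin{gathered}
f_1=\sum_j(\mu_j\partial_z\phi_j-\sigma_j\partial_v\phi_j),\qquad f_2=\sum_j\big(\mu_jV_j\partial_z\phi_j-\sigma_j\partial_v(V_j\phi_j)\big),\\
\ep f_3=S(\Phi+\tn)-S(\tn)-\sum_jS(\phi_j)+2\ep^2B\partial_zf_2 .
\end{gathered}
\end{equation}
We have omitted terms due to $\chi_0$. They are supported in $[0,1]$ and contribute $O(\ep^{-1}e^{-bt})=O(e^{-b\tau})$ to $f$. Since $|S''|\le C\ep$,
\[
|f_3|\le C\Big(\Phi|\tn|+\sum_{i\ne j}\phi_i\phi_j+\ep|\partial_zf_2|\Big).
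\]
In particular $\|f\|\le C$, and by \eqref{mod} and \eqref{sep},
\begin{equation}\label{force1}
\int\psi|f|^2\le C\sum_j\Big(\|\zeta_j\|_H^2+\int\psi\phi_j^2\tn^2\Big)+Ce^{-b\tau}.
\end{equation}

Next, $|W(\Phi+\tn)-W(\Phi)-W(\tn)|\le C\Phi|\tn|$ and $\psi\ge\gamma_j^2e^{-2a|z-z_j|}$. The cross terms in the energy between the waves and the remainder are therefore $O(E^{1/2})$. Conservation of energy gives
\[
\En(\tn,\tw)=\En_J+O(\delta+\ep+e^{-b\tau_0})\le\En_* .
\]
Thus Lemma \ref{lem:en} applies to the remainder on $[\tau_0,\tau_1)$.

\subsection{Convergence for All Time}\label{sec:close}
For $z>1$ we have $p=S(n)+2\ep Bp_{zz}$, and each solitary wave satisfies the same relation. Subtracting and expanding $S$ about $\Phi$, we find
\[
\tp-\tn=2\ep\big(B\tp_{zz}+6A\Phi\tn+\mathcal N\big),\qquad|\mathcal N|\le C\Big(\tn^2+\sum_{i\ne k}\phi_i\phi_k\Big).
\]
Adding the first two equations of \eqref{forced} now gives, for $|y|\le2R$,
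\begin{equation}\label{rho}
\partial_\tau\rho_j=\frac{d\xi_j}{d\tau}\partial_y\rho_j-\partial_y\big(B\tp_{yy}+6A\Phi\tn+\mathcal N\big)+\tfrac12(f_1+f_2).
\end{equation}
Also $d\gamma_j/d\tau=a(d\xi_j/d\tau-\vartheta)\gamma_j$. We claim that
\begin{equation}\label{zeta}
\partial_\tau\zeta_j=\mathcal L_j\zeta_j+G_j,\qquad\|G_j\|_H\le C\varpi D^{1/2}+Ce^{-b\tau},
\end{equation}
where $\varpi=R^{-1}+C_R(\delta+\ep^{1/2}+e^{-b\tau_0})$. To see this, multiply \eqref{rho} by $\gamma_j\chi_R$ and estimate the discrepancies in $H$, where three derivatives may be lost.
\begin{enumerate}
\item By \eqref{mono} and the definition of $D$, both $\gamma_j(\tp-\rho_j)$ and $\gamma_j(\tn-\rho_j)$ have norm at most $C(\ep D)^{1/2}$ in $L^2_a(|y|\le2R)$. This bounds the cost of replacing $\tp$ and $\tn$ by $\rho_j$ in the linear terms.
\item Replacing $d\xi_j/d\tau$ by $\bar v_j$, and $\Phi$ by $Q_j$, costs $C_R(\delta+\ep+e^{-b\tau})E^{1/2}$.
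\item Commuting $\chi_R$ with the derivatives costs $CR^{-1}E^{1/2}$.
\item Since $L^1\subset H^{-1}$, the term $\mathcal N$ costs $C\|\tn\|_{L^2(|y|\le2R)}E^{1/2}+Ce^{-b\tau}$. By \eqref{boot}, this is at most $C_R\delta E^{1/2}+Ce^{-b\tau}$.
\item By \eqref{ode} and \eqref{mod}, the $j$th summand of $\frac12\gamma_j\chi_R(f_1+f_2)$ equals $-a\bar v_jP_j\zeta_j$, up to an error $C(\delta+\ep+e^{-bR})E^{1/2}$. The summands with $i\ne j$ cost $C_Re^{-b\tau}E^{1/2}$, by \eqref{mod}, \eqref{sep} and $\psi\le\gamma_i^2e^{2a|z-z_i|}$.
\end{enumerate}
This proves \eqref{zeta}. The function $\zeta_j$ is continuous in $L^2_a$ and $C^1$ in $H$, so Duhamel's formula applies. Lemma \ref{lem:lin}, Young's convolution inequality and \eqref{start} give
\begin{equation}\label{duh}
\int_{\tau_0}^\tau\|\zeta_j\|_H^2\,d\tau'\le Ce^{-b\tau_0}+C\varpi^2\int_{\tau_0}^\tau D\,d\tau' .
\end{equation}

We recover the lost derivatives from the term $\int|F_z|^2$ in $D$. Let $g_j=\gamma_je^{ay}\chi_R\tw$, which is a constant multiple of the second component of $\chi_RF$. By \eqref{mono},
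\begin{gather*}
\|g_j\|_{H^1}^2\le CD,\qquad\|g_j\|_{H^{-3}}^2\le2\|\zeta_j\|_H^2+C\ep D,\\
\int\psi\phi_j^2\tn^2\le C\|g_j\|^2+C(\ep+e^{-bR})D .
\end{gather*}
For every $\iota>0$ we have $\|g\|^2\le\iota\|g\|_{H^1}^2+C_\iota\|g\|_{H^{-3}}^2$. Hence \eqref{force1} becomes
\[
\int\psi|f|^2\le(C\iota+C_\iota\varpi)D+C_\iota\sum_j\|\zeta_j\|_H^2+Ce^{-b\tau}.
\]
We integrate the first inequality of \eqref{mono} and use \eqref{start} and \eqref{duh}. For $\varpi\le1$ this gives
\[
E(\tau)+b\int_{\tau_0}^\tau D\,d\tau'\le C_\iota e^{-b\tau_0}+(C\iota+C_\iota\varpi)\int_{\tau_0}^\tau D\,d\tau' .
\]
Choose $\iota$ small, then $R$ large, then $\delta$ small, and finally $\ep$ small, recalling that $\tau_0\to\infty$ as $\ep\to0$. The last integral is then absorbed. With \eqref{mod} and \eqref{sep} we obtain
\begin{equation}\label{final}
E(\tau)\le Ce^{-b\tau_0},\qquad|\mu_j|+|\sigma_j|\le Ce^{-b\tau},\qquad|v_j-\bar v_j|\le Ce^{-b\tau_0}.
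\end{equation}
For small $\ep$, these bounds and \eqref{sep} strictly improve \eqref{boot}. Therefore $\tau_1=\infty$.

By \eqref{ode} and \eqref{final}, there are $v_j^+$ and $z_j^+$ such that
\[
|v_j-v_j^+|+|z_j-V_j^+t-z_j^+|\le Ce^{-b\tau},\qquad\tau\ge\tau_0 .
\]
For $z>(1+\ep\theta)t$ we have $\psi\ge C^{-1}e^{2a(\theta-\vartheta)\tau}$, so the bound on $E$ proves \eqref{main} for $\tau\ge\tau_0$. Setting $\tau=\tau_0$ in the last display gives
\[
|v_j^+-\bar v_j|+|z_j^+-\bar\xi_j|\le C\tau_0(e^{-b\tau_0}+\ep)\le C\ep^b .
\]
Together with \eqref{early}, this proves \eqref{main} for $0\le\tau\le\tau_0$ as well, after decreasing $b$. \qed

\subsection{Numbers and Heights of the Waves}
A speed $\theta$ as in Theorem \ref{th:main} exists exactly when $\M_+(\bar v_J)>\frac2{\sqrt3}\En_J$. By \eqref{res}, this condition is
\begin{equation}\label{crit}
2\sqrt3\,k_J^3>k_J^2(k_J-1)^2+\frac{(c-1)^2}{4c}\,\nu^2(\nu+1)^2 .
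\end{equation}
It does not involve the incident amplitude. For $c=1$ it reduces to $|k_J-1-\sqrt3|<(3+2\sqrt3)^{1/2}$, which holds for $0.19\le k_J\le5$. Since $k_N\in(0,1]$ and $k_{N-1}=k_N+1$, we obtain the following.

\begin{cor}
Let the bar be made of one material, so that $c=\alpha=1$ and $\nu=\frac12(\sqrt{1+8/\beta}-1)$, and let $\beta<1$. Then $N\ge2$, and Theorem \ref{th:main} applies with $J=N-1$. It applies with $J=N$ whenever $k_N\ge0.19$. In particular, at least two solitary waves persist for all time if $\beta\le0.76$. The ratio of the limiting height of the $j$th wave to the incident height is $\beta k_j^2+O(\ep^b)$ for $j\le J$.
\end{cor}

For $j=1$ this proves the amplitude formula of \cite{KS} that was tested numerically in \cite{KT}. Table \ref{tab} evaluates these expressions for the four fission configurations displayed in \cite{KT}. In each case $k_N>0.19$, so all the predicted waves persist.

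\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Layers & Aspect ratio & $\beta$ & $k_N$ & Permanent waves & Height ratios $\beta k_j^2$\\ \hline\hline
2 & 1 & 5/8 & 0.357 & 2 & 1.15, 0.08\\ \hline
3 & 1 & 5/9 & 0.462 & 2 & 1.19, 0.12\\ \hline
3 & 3 & 1/5 & 0.702 & 3 & 1.46, 0.58, 0.10\\ \hline
4 & 2 & 1/4 & 0.372 & 3 & 1.41, 0.47, 0.03\\ \hline
\end{tabular}
\caption{Waves ahead of the front as $t\to\infty$, for small $\ep$.}\label{tab}
\end{table}

\section{Conclusions}\label{sec:Conc}
We have justified the three KdV equations on which the semi-analytical method of \cite{KT} rests, with error $O(\ep)$ on the KdV time scale and for all positive $c$, $\alpha$ and $\beta$. We have also shown that their prediction of fission survives beyond that time scale. Under the explicit condition \eqref{crit}, the transmitted field ahead of a supersonic front converges to exactly $J$ solitary waves of the Boussinesq equation, although the energy left behind is not small.

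The results have three limitations. First, the threshold $\ep_0$ is not explicit, so we do not certify a particular value such as $\ep=0.01$. Second, for the purely quadratic law we exclude large strains only until times of order $\ep^{-1}|\log\ep|$. After that, Theorem \ref{th:main} is conditional for this law, while it is unconditional for every law of the form \eqref{law}. Third, a soliton not covered by \eqref{crit} is produced, by Theorem \ref{th:kdv} and Lemma \ref{lem:ist}, but we do not prove that it lasts for ever. Doing so would require information about the radiation beyond its energy. It would also be of interest to treat delaminations of finite length \cite{Tranter,Tamber}, for which the scattering data in the last section are no longer explicit.

\begin{thebibliography}{99}
\bibitem{ZK} Zabusky NJ, Kruskal MD. Interaction of ``solitons'' in a collisionless plasma and the recurrence of initial states. Phys Rev Lett. 1965;15:240--243.
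\bibitem{GGKM} Gardner CS, Greene JM, Kruskal MD, Miura RM. Method for solving the Korteweg--de Vries equation. Phys Rev Lett. 1967;19:1095--1097.
\bibitem{TZ} Tappert FD, Zabusky NJ. Gradient-induced fission of solitons. Phys Rev Lett. 1971;27:1774--1776.
\bibitem{Johnson} Johnson RS. On the development of a solitary wave moving over an uneven bottom. Proc Camb Phil Soc. 1973;73:183--203.
\bibitem{KS} Khusnutdinova KR, Samsonov AM. Fission of a longitudinal strain solitary wave in a delaminated bar. Phys Rev E. 2008;77:066603.
\bibitem{Dreiden} Dreiden GV, Khusnutdinova KR, Samsonov AM, Semenova IV. Splitting induced generation of soliton trains in layered waveguides. J Appl Phys. 2010;107:034909.
\bibitem{KT} Khusnutdinova KR, Tranter MR. Modelling of nonlinear wave scattering in a delaminated elastic bar. Proc R Soc A. 2015;471:20150584.
\bibitem{Tranter} Tranter MR. Solitary wave propagation in elastic bars with multiple sections and layers. Wave Motion. 2019;86:21--31.
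\bibitem{Tamber} Tamber JS, Chappell DJ, Poore JC, Tranter MR. Detecting delamination via nonlinear wave scattering in a bonded elastic bar. Nonlinear Dyn. 2024;112:23--33.
\bibitem{Schneider} Schneider G. The long wave limit for a Boussinesq equation. SIAM J Appl Math. 1998;58:1237--1245.
\bibitem{HG} Harrop-Griffiths B. On the long wave limit of the good Boussinesq equation. arXiv:2610.24831.
\bibitem{HJ} Hong Y, Jang J. Long-time validity of the Korteweg--de Vries approximation for the Boussinesq equation. arXiv:2609.30786.
\bibitem{BLM} Bresch D, Lannes D, M\'etivier G. Waves interacting with a partially immersed obstacle in the Boussinesq regime. Anal PDE. 2021;14:1085--1124.
\bibitem{PW} Pego RL, Weinstein MI. Asymptotic stability of solitary waves. Commun Math Phys. 1994;164:305--349.
\bibitem{MMT} Martel Y, Merle F, Tsai TP. Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations. Commun Math Phys. 2002;231:347--373.
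\bibitem{FP} Friesecke G, Pego RL. Solitary waves on Fermi--Pasta--Ulam lattices: IV. Proof of stability at low energy. Nonlinearity. 2004;17:229--251.
\bibitem{Miz} Mizumachi T. Asymptotic stability of $N$-solitons of the FPU lattices. arXiv:0906.1320.
\bibitem{PW97} Pego RL, Weinstein MI. Convective linear stability of solitary waves for Boussinesq equations. Stud Appl Math. 1997;99:311--375.
\bibitem{Kato} Kato T. On the Cauchy problem for the (generalized) Korteweg--de Vries equation. Adv Math Suppl Stud. 1983;8:93--128.
\bibitem{Daf} Dafermos CM. The second law of thermodynamics and stability. Arch Ration Mech Anal. 1979;70:167--179.
\bibitem{DJ} Drazin PG, Johnson RS. Solitons: an Introduction. Cambridge University Press; 1989.
\bibitem{ES} Eckhaus W, Schuur P. The emergence of solitons of the Korteweg--de Vries equation from arbitrary initial conditions. Math Methods Appl Sci. 1983;5:97--116.
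\bibitem{Dyson} Dyson FJ. Fredholm determinants and inverse scattering problems. Commun Math Phys. 1976;47:171--183.
\bibitem{WT} Wadati M, Toda M. The exact $N$-soliton solution of the Korteweg--de Vries equation. J Phys Soc Japan. 1972;32:1403--1411.
\bibitem{Keller} Keller JB. Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation. J Math Phys. 1961;2:262--266.
\end{thebibliography}

\end{document}
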